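\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\Pl}{\mathbb{P}}
\newcommand{\Lab}{\mathcal{L}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\BS}{BS}

\title{The Dehn function of the Lodha--Moore group is exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thompson's groups $F$ and $T$ have quadratic Dehn functions by theorems of Guba \cite{GubaF} and Migliorini \cite{Migliorini}, and Lorrain \cite{Lorrain} recently bounded the Dehn function of $V$ by $n^6$. These groups consist of piecewise $\PSL_2(\Z)$ maps, and the Lodha--Moore group \cite{LM} arises when one may also divide by $2$. We prove that its Dehn function is exactly exponential. So is that of Lodha's finitely presented simple group of circle homeomorphisms. For each prime $p$, the same holds for every group of piecewise $\PGL_2^+(\Z[1/p])$ homeomorphisms of the Cantor set that properly contains $V$.
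\end{abstract}

\tableofcontents

\section{Introduction}
The Dehn function of a finitely presented group counts the relations needed, in the worst case, to prove that a word of a given length is trivial. For Thompson's groups this count is small. Guba obtained polynomial bounds for $F$, $T$ and $V$ in \cite{GubaFTV}, and a quadratic one for $F$ in \cite{GubaF}. Migliorini \cite{Migliorini} proved that $T$ is quadratic as well. For $V$, where the conjectured answer is again $n^2$, Lorrain \cite{Lorrain} lowered Guba's bound to $n^6$.

One would like to know how much of this is special to these three groups. By an observation of Thurston, their elements are the maps that are piecewise in $\PSL_2(\Z)$. The nearest larger groups are therefore obtained by inverting one prime. For the prime $2$ they include the group of Lodha and Moore \cite{LM}, a finitely presented nonamenable subgroup of Monod's group \cite{Monod}, and Lodha's finitely presented simple group \cite{LodhaS}. Their presentations are very close to those of $F$ and $T$, but to our knowledge their Dehn functions were not known. We prove the following in Theorems~\ref{thm:lower} and~\ref{thm:main}, where $p$ is any prime.
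\begin{itemize}
\item The Lodha--Moore group and Lodha's simple group have exponential Dehn function.
\item Every group of piecewise $\PGL_2^+(\Z[1/p])$ homeomorphisms of the Cantor set that properly contains $V$ is finitely presented and has exponential Dehn function.
\item A finitely presented group of such homeomorphisms that contains $F$ either lies in $V$ or has at least exponential Dehn function.
\end{itemize}
Thus the polynomial bound for $V$ is lost as soon as a single element is adjoined, and none of the larger groups is quasi-isometric to $F$, $T$ or $V$. We do not settle the quadratic conjecture for $V$; the polynomial bounds for Thompson's groups are an input to our proof. Our upper bounds remain valid when several primes are inverted, but in that case we have no matching lower bound.

The closest earlier results are Taback's theorem that $\PSL_2(\Z[1/p])$ has exponential Dehn function \cite{Taback}, and Zaremsky's finitely presented simple groups with at least exponential Dehn function \cite{Zaremsky}. Our lower bound follows the method of \cite{SWZ,Zaremsky}, which builds a quasi-retraction from germs at a point. The growth of matrix entries and breakpoints along a word was used by Kodama \cite{Kodama} to study distortion in the Lodha--Moore group. Our upper bound contracts loops in the space of cosets of $F$, which also underlies Lodha's complex in \cite{LodhaF}. The arguments with small supports in the appendix are of a kind that is standard for full groups, see \cite{Matui}.

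Section~\ref{sec:layers} attaches lattices to group elements and introduces layers, which serve as our normal forms. Section~\ref{sec:relations} bounds the areas of the relations between layers. The upper and lower bounds are proved in Section~\ref{sec:bounds}. Some technical lemmas are deferred to Appendix~\ref{app}.

\subsection{Piecewise projective groups}
Let $\Pl$ be the real projective line in which each rational point $r$, including $\infty$, is replaced by two consecutive points $r^-$ and $r^+$. This is a cyclically ordered Cantor set. The group $\PGL_2^+(\Q)$ acts on it from the left by M\"obius transformations, where $+$ indicates positive determinant. Put $\Can=[0^+,\infty^-]$ and
\[
A_0=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
A_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
A_s=A_{s_1}\cdots A_{s_k}\quad\text{for a binary word } s=s_1\cdots s_k .
\]
The \textbf{cone} of $s$ is $[s]=A_s\Can$, and it is \textbf{proper} if $s$ is nonempty. We have $[s]=[s0]\sqcup[s1]$, which identifies $\Can$ with $\{0,1\}^{\mathbb N}$. A map is \textbf{rigid} on $[s]$ if it agrees there with some $A_tA_s^{-1}$. The \textbf{copy on $[s]$} of a homeomorphism $g$ of $\Can$ is $A_sgA_s^{-1}$ on $[s]$ and the identity elsewhere.

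Write $\Gamma_N=\PGL_2^+(\Z[1/N])$, so that $\Gamma_1=\PSL_2(\Z)$. A group $\Gamma$ has \textbf{level} $N$ if $\PSL_2(\Z[1/N])\le\Gamma\le\Gamma_N$.

\begin{definition}[piecewise projective groups]
The group $V_\Gamma$ consists of the homeomorphisms $g$ of $\Can$ that agree near each point $\xi$ with an element $g'(\xi)\in\Gamma$, called the \textbf{local matrix}. The subgroups $T_\Gamma$ and $F_\Gamma$ preserve the cyclic and the linear order, respectively. For $E\subseteq\{0^+,\infty^-\}$, the group $F_\Gamma^E$ consists of the $g\in F_\Gamma$ whose local matrices at the points of $E$ lie in $\Gamma_1$.
\end{definition}

The $A_t$ are exactly the matrices in $\SL_2(\Z)$ with nonnegative entries. Hence an element of $\Gamma_1$ that maps a cone into $\Can$ is rigid on that cone, and for $\Gamma=\Gamma_1$ we recover $V$, $T$ and $F$. We refer to \cite{CFP} for these groups, and for the simplicity of $T$ and $V$.

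Let $y$ be the map $x\mapsto2x$ of $\Can$, and let $y_s$ be its copy on $[s]$. The Lodha--Moore groups \cite{LM} and Lodha's simple group \cite{LodhaS} are
\[
G_0=\langle F,\ y_s\ (s\text{ contains both digits})\rangle,\qquad
G=\langle F,\ y_s\ (s\text{ arbitrary})\rangle,\qquad
S=\langle T,\ y_{10}y_{110}^{-1}\rangle .
\]

\subsection{Dehn functions and areas}
Given a finite presentation, $\|u=v\|$ denotes the least area of a van Kampen diagram with boundary word $uv^{-1}$. The \textbf{Dehn function} $\delta(n)$ is the maximum of $\|w=1\|$ over the trivial words of length at most $n$. We write $f\preceq g$ if $f(n)\le Cg(Cn)+Cn+C$ for some $C$, and $f\sim g$ if also $g\preceq f$. The class of $\delta$ is independent of the presentation and is unchanged on passing to a subgroup of finite index. It is \textbf{exponential} if $\delta\sim2^n$.

The \textbf{size} of $b\in V$ is the least number of cones in a partition of $\Can$ such that $b$ is rigid on each of them. It is subadditive and invariant under inversion. The symbol $\poly(m)$ stands for a quantity bounded by $Cm^C$ for $m\ge2$, where $C$ depends only on the group and on choices fixed in advance. We use the following known results.

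\begin{theorem}\label{thm:thompson}
Let $B$ be $F$, $T$ or $V$. Then $\delta_B\preceq n^6$ \cite{GubaF,Migliorini,Lorrain}, and an element of size $m$ has word length $O(m\log m)$ in $B$ \cite{BCST,Birget}.
\end{theorem}

\begin{theorem}\label{thm:retract}
The Baumslag--Solitar group $\BS(1,\lambda)$ has exponential Dehn function for $\lambda\ge2$ \cite{Gersten}. If $K$ and $H$ are finitely presented, and there are Lipschitz maps $K\to H\to K$ whose composite is at bounded distance from the identity, then $\delta_K\preceq\delta_H$ \cite{Alonso}.
\end{theorem}

\subsection{Heights}
The \textbf{height} of a nonnegative fraction $a/b$ in lowest terms is $a+b$. The norm $|M|$ of an integer matrix is the sum of the absolute values of its entries. A \textbf{breakpoint} of a locally constant function on $\Can$ is a positive rational $r$ such that the values at $r^-$ and $r^+$ differ. The breakpoints of $g\in V_\Gamma$ are those of $g'$.

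\begin{definition}[height]
The height $\hgt(g)$ is the least $K$ such that all breakpoints of $g$ have height at most $K$, and all local matrices of $g$ have integer representatives of norm at most $K$.
\end{definition}

\begin{lemma}\label{lem:heights}
\leavevmode
\begin{enumerate}
\item[(i)] $\hgt(gh)\le\hgt(g)\hgt(h)$ and $\hgt(h^{-1})\le\hgt(h)^2$.
\item[(ii)] For $K\ge2$ there is a partition $\mathcal F_K$ of $\Can$ into at most $K^2$ proper cones $[s]$, with $|A_s|\le2K$, such that every locally constant function with breakpoints of height at most $K$ is constant on each cone.
\item[(iii)] An element of $V$ of height at most $K$ has size at most $K^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The norm is submultiplicative and invariant under taking adjugates, and $M$ multiplies heights by at most $|M|$. If $r>0$ is not a breakpoint of $h$, then $h$ maps $r^\pm$ to $(Mr)^\pm$, where $M=h'(r^+)$. In that case $Mr$ is not a breakpoint of $h^{-1}$, and $r$ is a breakpoint of $gh$ only if $Mr$ is a breakpoint of $g$. Both bounds follow.

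(ii) The cone $[s]$ is bisected at $A_s(1)$. This point has height $|A_s|$, and no rational in the interior of $[s]$ has smaller height. Take the cones of the minimal words $s$ with $|A_s|>K$.

(iii) Such an element is rigid on each cone of $\mathcal F_K$.
\end{proof}

\subsection{General strategy}
An element of $V_\Gamma$ assigns a lattice to each point of $\Can$. When one prime is inverted, these lattices are the vertices of a tree. A trivial word of length $n$ gives a loop of such assignments, and we contract it by pulling all the lattices towards a base vertex simultaneously. This cuts the loop into $O(n^2)$ squares, in each of which the lattices move a bounded distance. The contraction creates no new breakpoints of the assignments, so every square involves only exponentially many cones. We then fill each square with an area that is polynomial in the number of these cones.

\section{Lattices and layers}\label{sec:layers}
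From here until the end of Section~\ref{subsec:upper}, fix $N\ge2$, a group $\Gamma$ of level $N$, and groups $B\le H\le\widehat H$ of one of the following kinds.
\begin{enumerate}
\item[(I)] $B=F$ and $H=\widehat H=F_\Gamma^E$.
\item[(II)] $B$ is $T$ or $V$, the group $\widehat H$ is $T_\Gamma$ or $V_\Gamma$ accordingly, and $H$ contains $[\widehat H,\widehat H]$. Here we put $E=\emptyset$.
\end{enumerate}
In both cases $\widehat H\cap V=B$ and $F_\Gamma^E\le\widehat H$. The quotient map $\chi\colon\widehat H\to\widehat H/H$ has abelian target, written additively. For the Lodha--Moore groups only case (I) is needed, where $\chi$ is trivial.

\subsection{The lattices of an element}
Let $X=\Gamma_N/\Gamma_1$ be the set of lattices $M\Z^2$ with $M\in\Gamma_N$, up to scaling, and let $o$ be the class of $\Z^2$. Then $X$ is the product of the vertex sets of the Bruhat--Tits trees for the primes $p\mid N$, see \cite[Chapter II]{Serre}. Let $d$ be the maximum of the tree distances. It is $\Gamma_N$-invariant and has finite balls. For a primitive integer matrix $M$, the distance from $o$ to $Mo$ in the tree for $p$ is the exponent of $p$ in $\det M$.

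The orbit $X_\Gamma=\Gamma o$ contains every point whose coordinates all lie at even distance from $o$. So we can fix a retraction $\rho\colon X\to X_\Gamma$ that moves points by at most $1$. Let $\pi_j\colon X\to X$ project each coordinate to the ball of radius $j$ around $o$. Then $\pi_j$ is $1$-Lipschitz and $d(\pi_j(\ell),\pi_{j+1}(\ell))\le1$.

\begin{definition}[lattice function]
For $g\in V_\Gamma$, define $L_g\colon\Can\to X_\Gamma$ by $L_g(g\xi)=g'(\xi)o$. Put
\[
d(g,h)=\max_{\zeta\in\Can}d(L_g(\zeta),L_h(\zeta)).
\]
\end{definition}

The chain rule gives $L_{gh}(g\zeta)=g'(\zeta)L_h(\zeta)$. Hence $d$ is a left-invariant pseudometric, and $L_g=L_h$ if and only if $g^{-1}h\in V$. Moreover $d(1,g)\le2\log_2\hgt(g)$. Every breakpoint of $L_g$ is a breakpoint of $g^{-1}$, so it has height at most $\hgt(g)^2$. An element $f\in F_\Gamma$ lies in $F_\Gamma^E$ exactly when $L_f=o$ on $E$.

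\begin{lemma}\label{lem:realise}
Let $L\colon\Can\to X_\Gamma$ be locally constant, with breakpoints of height at most $K\ge2$ and values within distance $j$ of $o$. Then $L=L_f$ for some $f\in F_\Gamma$ of height $\poly(KN^j)$.
\end{lemma}
\begin{proof}
Let $[s]\in\mathcal F_K$. The value of $A_s^{-1}L$ on $[s]$ is the class of a lattice $\Lambda\le\Z^2$ of index $m\le N^j$. List by slope the primitive vectors of $\Lambda$ in the triangle with vertices $(0,0)$, $(m,0)$, $(0,m)$. The first and the last lie on the axes. Two consecutive vectors span, with the origin, a triangle containing no further point of $\Lambda$, so they form a basis of $\Lambda$. These bases give at most $(m+1)^2$ integer matrices $M_i$ of positive determinant, with $|M_i|\le2m$ and $M_i\Z^2=\Lambda$, such that the intervals $M_i\Can$ partition $\Can$. Since $M_io\in X_\Gamma$, we have $M_i\in\Gamma$.

Altogether $\Can$ is partitioned into $k=\poly(KN^j)$ intervals $A_sM_i\Can$. Let $f$ map the cones $[0],[10],\dots,[1^{k-2}0],[1^{k-1}]$ in order onto these intervals, using the matrix $A_sM_iA_u^{-1}$ on the cone $[u]$. Then $L_f=L$. The breakpoints of $f$ are integers less than $k$, and $|A_u|=O(k)$, which gives the bound on the height.
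\end{proof}

\subsection{Layers and blocks}
For each $\ell\in X_\Gamma$, fix $z_\ell\in F_\Gamma$ whose lattice function is constantly $\ell$, with $z_o=1$. Let $z_{s,\ell}$ be its copy on $[s]$. Its lattice function is $A_s\ell$ on $[s]$ and $o$ elsewhere. Let $\Lab_R$ be the finite set of $\ell\in X_\Gamma$ with $d(o,\ell)\le R$.

\begin{definition}[layer]
An \textbf{$R$-layer} is a partition of $\Can$ into proper cones $[s]$, with \textbf{labels} $\ell(s)\in\Lab_R$, such that $\ell(s)=o$ whenever $[s]$ meets $E$. It represents the element $\prod_s z_{s,\ell(s)}$ of $\widehat H$. Its \textbf{size} is the number of its cones.
\end{definition}

The labels of a layer $\eta$ are determined by its partition and by $L_\eta$, since $\ell(s)=A_s^{-1}L_\eta$ on $[s]$.

\begin{lemma}\label{lem:normal}
Every $h\in\widehat H$ with $d(1,h)\le R$ can be written as $h=\eta b$, where the $R$-layer $\eta$ and the element $b\in B$ have size $\poly(\hgt(h))$.
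\end{lemma}
\begin{proof}
Put $K=\hgt(h)^2$, and label each $[s]\in\mathcal F_K$ by the value of $A_s^{-1}L_h$ on it. The resulting layer has $L_\eta=L_h$, so $b=\eta^{-1}h$ lies in $\widehat H\cap V=B$. Since $|A_s|\le2K$ and only finitely many $z_\ell$ occur, $\eta$ has height $\poly(K)$. Now apply Lemma~\ref{lem:heights}.
\end{proof}

In case (II), any two proper cones are related rigidly by an element of $T$. So in both cases $\chi(z_{s,\ell})$ depends only on $\ell$. We call it the \textbf{charge} of $\ell$. A layer lies in $H$ exactly when its labels have total charge zero. By Lemma~\ref{lem:dickson} there is a constant $R_1$, depending on $R$, such that every finite multiset in $\Lab_R$ of total charge zero splits into multisets of total charge zero with at most $R_1$ elements each.

\begin{definition}[block]
A \textbf{block} is a nonempty set of at most $R_1$ pairs $(s,\ell)$, with $\ell\in\Lab_R\setminus\{o\}$, such that the cones $[s]$ are proper, pairwise disjoint and disjoint from $E$, and the total charge is zero. It represents $\prod z_{s,\ell}\in H$. Its \textbf{size} is the maximal length of its words $s$.
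\end{definition}

Every layer in $H$ is a product of blocks with disjoint supports. By Lemma~\ref{lem:transport} there are finitely many \textbf{standard} blocks such that each block of size $m$ is obtained by moving the cones of a standard block $\beta_0$ rigidly by some $f\in F$ of size $O(m)$. It then represents $f\beta_0f^{-1}$.

\subsection{Contracting an element}
\begin{lemma}\label{lem:contract}
Let $g\in H$ have height at most $K$. There are elements $g^{(0)},g^{(1)},\dots$ of $H$, of height $\poly(K)$, such that
\begin{itemize}
\item $g^{(0)}=1$, and $g^{(j)}=g$ for $j\ge\max\{1,d(1,g)\}$;
\item $L_{g^{(j)}}$ is everywhere within distance $4$ of $\pi_j\circ L_g$.
\end{itemize}
\end{lemma}
\begin{proof}
Only the indices $0<j<d(1,g)$ need attention. For $0<j\le d(1,g)$, Lemma~\ref{lem:realise} gives $f_j\in F_\Gamma^E$ with lattice function $\rho\circ\pi_j\circ L_g$. Its height is $\poly(K)$, because $j\le2\log_2K$. Put $f_0=1$. Then $d(f_{j-1},f_j)\le3$. By Lemma~\ref{lem:normal}, $f_{j-1}^{-1}f_j$ is a $3$-layer of size $\poly(K)$ times an element of $B$. Hence $\chi(f_j)$ is the total charge of some $\ell_1,\dots,\ell_m\in\Lab_3$, with $m=\poly(K)$. Put
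\[
g^{(j)}=f_j\prod_{i=1}^m z_{1^i0,\ell_i}^{-1}\in H .
\]
The cones $[1^i0]$ are disjoint, avoid $E$, and have $|A_{1^i0}|=O(m)$. So the product on the right has height $\poly(K)$ and lies within distance $3$ of $1$. Both claims follow.
\end{proof}

\begin{corollary}\label{cor:generators}
The group $H$ is finitely generated. The group $\widehat H$ is generated by $B$ and the $z_{s,\ell}$, where $[s]$ is proper and disjoint from $E$. If $\Gamma=\Gamma_N$, the labels $\ell\in\Lab_1$ suffice.
\end{corollary}
\begin{proof}
We have $d(g^{(j)},g^{(j+1)})\le9$. By Lemma~\ref{lem:normal}, $H$ is generated by $B$ and the $9$-layers in $H$, hence by $B$ and the standard blocks for $R=9$. For the other claims, use the elements $f_j$ of the previous proof, with $H=\widehat H$. The last of them differs from $g$ by an element of $B$. If $\Gamma=\Gamma_N$, then $\rho$ is the identity and $d(f_{j-1},f_j)\le1$.
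\end{proof}

\begin{corollary}\label{cor:identify}
We have $G=F_{\Gamma_2}$ and $G_0=F_{\Gamma_2}^{\{0^+,\infty^-\}}$, and $[T_{\Gamma_2},T_{\Gamma_2}]\le S\le T_{\Gamma_2}$.
\end{corollary}
\begin{proof}
The neighbours of $o$ are the three sublattices of index $2$ in $\Z^2$. They are the constant values of the lattice functions of $y$, $y^{-1}$ and $y_0^{-1}y_1$. With these choices of $z_\ell$, Corollary~\ref{cor:generators} identifies $G$ and $G_0$. It also shows that $T_{\Gamma_2}$ is generated by $T$ and the $y_s$ with $[s]$ proper.

Conjugating $y_{10}y_{110}^{-1}$ by $T$ gives $y_sy_t^{-1}$ whenever $[t]$ follows $[s]$ immediately in the cyclic order and the two cones do not cover $\Can$. Multiplying along a chain of consecutive cones gives $y_sy_t^{-1}\in S$ for all disjoint cones that do not cover $\Can$. Now apply Lemma~\ref{lem:commutator}.
\end{proof}

\section{Relations with blocks and layers}\label{sec:relations}
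Fix a finite symmetric generating set $\mathcal S$ of $H$ that contains a generating set of $B$. Put
\[
D=\max_{s\in\mathcal S}d(1,s),\qquad R=D+9 .
\]
From now on, layers are $R$-layers that lie in $H$.

In a relation, an element of $B$ stands for a shortest word in the generators of $B$. A standard block stands for a fixed word in $\mathcal S$. Any other block stands for the word $f\beta_0f^{-1}$, for a fixed choice of $f$ and $\beta_0$ as above. These are definitions and have no cost. Our relators are those of a finite presentation of $B$, together with finitely many identities that are singled out in the proofs. We call a relation \textbf{cheap} if its area is polynomial in the sizes of the elements of $B$, blocks and layers that occur in it.

\subsection{Relations with blocks}
By Theorem~\ref{thm:thompson}, every relation between a bounded number of elements of $B$ is cheap. We use this freely.

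\begin{lemma}\label{lem:conjugate}
Let $b\in B$ be rigid on each cone of the block $\beta$, and let $\beta'$ be the block on the image cones with the same labels. Then $b\beta b^{-1}=\beta'$ is cheap.
\end{lemma}
\begin{proof}
Write $\beta=f\beta_0f^{-1}$ and $\beta'=f'\beta_0'f'^{-1}$. The element $c=f'^{-1}bf$ maps the cones of $\beta_0$ rigidly onto those of $\beta_0'$ and respects the labels. There are finitely many such matchings between standard blocks. For each one that occurs, fix $c_0\in B$ inducing it, and take $c_0\beta_0c_0^{-1}=\beta_0'$ as a relator.

Now $c_0^{-1}c$ lies in the subgroup of $B$ that fixes the cones of $\beta_0$ pointwise. This subgroup is trivial, a copy of $V$, or a product of copies of $F$, one for each complementary interval. These identifications increase sizes by at most a constant. Fix finitely many generators of the subgroup, and take their commutators with $\beta_0$ as relators. By Theorem~\ref{thm:thompson}, $c_0^{-1}c$ is a word $u$ of polynomial length in these generators, and $bf=f'c_0u$ has polynomial area. Finally $u\beta_0u^{-1}=\beta_0$ costs one relator for each letter of $u$.
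\end{proof}

Consider an identity $\beta_1^{\pm1}\cdots\beta_j^{\pm1}=f$ with blocks $\beta_i$ and $f\in F$. Call it \textbf{$k$-local} if $j\le k$ and there is a family of at most $k$ disjoint cones $[s]$ such that every cone of every $\beta_i$ has the form $[su]$, with $[s]$ in the family and $u$ of length at most $k$.

\begin{lemma}\label{lem:local}
For each fixed $k$, finitely many relators suffice to make all $k$-local identities cheap. In such an identity, the size of $f$ is at most linear in the sizes of the blocks.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transport}, an element of $F$ of linear size moves the family of cones $[s]$ rigidly to one of finitely many families. Conjugating the identity by this element is cheap by Lemma~\ref{lem:conjugate}. The result is one of finitely many identities, which we take as relators.
\end{proof}

Only boundedly many values of $k$ occur below, so we simply say \textbf{local}. For instance, the commutation of two blocks with disjoint supports is local.

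\subsection{Relations with layers}
A word for a layer is obtained by dividing its pairs $(s,\ell)$ with $\ell\ne o$ into blocks, and multiplying these in any order.

\begin{lemma}\label{lem:regroup}
The equality of any two words for the same layer is cheap.
\end{lemma}
\begin{proof}
Blocks with disjoint supports commute cheaply, so their order is irrelevant. The \emph{type} of a block is its multiset of labels, and there are finitely many types. Record how often each type occurs in the first word and in the second. These numbers solve the linear system which says that both words contain each label equally often. By Lemma~\ref{lem:dickson}, there are nonempty families of boundedly many blocks, one family in each word, that have the same total multiset of labels.

Exchanging two pairs with the same label between two blocks of the first word is a local identity. After boundedly many exchanges, the two families contain the same pairs. One further local identity equates their products, which we then cancel. The number of such rounds is at most the size of the layer.
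\end{proof}

So a layer may stand for any of its words.

\begin{lemma}\label{lem:refine}
Let $\eta$ be a layer, and let $\mathcal P$ be a partition into $m$ cones that refines its partition. Let $\eta'$ be the layer on $\mathcal P$ with $L_{\eta'}=L_\eta$. Then $\eta=\eta'f$ for some $f\in F$ of size $\poly(m)$, and $\|\eta=\eta'f\|=\poly(m)$.
\end{lemma}
\begin{proof}
Bisect one cone $[s]$ at a time. If its label is $o$, the word does not change. Otherwise let $\ell$ be the label. The elements $z_\ell$ and $z_{0,A_0^{-1}\ell}\,z_{1,A_1^{-1}\ell}$ preserve the order and have the same lattice function. So
\[
z_{s,\ell}=z_{s0,A_0^{-1}\ell}\;z_{s1,A_1^{-1}\ell}\;f_{s,\ell},
\]
where $f_{s,\ell}$ is the copy on $[s]$ of a fixed element of $F$. The new labels lie in $\Lab_R$, since $A_0$ and $A_1$ fix $o$, and the total charge is unchanged. Move the block containing $(s,\ell)$ to the end of the word. A local identity replaces it by boundedly many blocks followed by $f_{s,\ell}$. There are fewer than $m$ bisections, and each $f_{s,\ell}$ has size $O(m)$, so the claim follows.
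\end{proof}

\begin{lemma}\label{lem:pass}
For $b\in B$ and a layer $\eta$, there is a cheap relation $b\eta=\eta'b'$, where the layer $\eta'$ and $b'\in B$ have polynomial size.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:refine}, write $\eta=\eta_1f$ so that $b$ is rigid on each cone of $\eta_1$. Applying Lemma~\ref{lem:conjugate} to each block turns $b\eta_1b^{-1}$ into a layer $\eta'$. Put $b'=bf$.
\end{proof}

\begin{lemma}\label{lem:quotient}
For layers $\eta_1,\eta_2$ with $d(\eta_1,\eta_2)\le R$, there is a cheap relation $\eta_1^{-1}\eta_2=\eta b$, where the layer $\eta$ and $b\in B$ have polynomial size.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:refine} and~\ref{lem:pass}, we may assume that both layers have the same partition. The two labels $\ell_1,\ell_2$ of any cone satisfy $d(\ell_1,\ell_2)\le R$, and therefore $d(1,z_{\ell_1}^{-1}z_{\ell_2})\le R$. For each of the finitely many such pairs with $\ell_1\neq\ell_2$, Lemma~\ref{lem:normal}, applied in $F_\Gamma$, gives a fixed identity
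\begin{equation}\label{eq:pair}
z_{\ell_1}^{-1}z_{\ell_2}=\Big(\prod_u z_{u,\ell(u)}\Big)f_{\ell_1,\ell_2},\qquad \ell(u)\in\Lab_R,\quad f_{\ell_1,\ell_2}\in F .
\end{equation}
If $\ell_1=\ell_2$, the left side is trivial. This is the case on all cones that meet $E$.

Apply Lemma~\ref{lem:dickson} to the pairs of charges. It divides the cones into sets $P$ of bounded cardinality, on each of which both layers have total charge zero. By Lemma~\ref{lem:regroup}, we can form the blocks of both layers within these sets. After commuting blocks, $\eta_1^{-1}\eta_2$ becomes a product with one factor for each $P$, consisting of boundedly many blocks and inverses of blocks.

The copies of \eqref{eq:pair} on the cones of $P$ express this factor as a product of letters $z_{su,\ell(u)}$ on disjoint cones, followed by an element $f_P\in F$ supported on the cones of $P$. These letters have total charge zero, so they form boundedly many blocks, and the identity is local. By Lemma~\ref{lem:conjugate}, $f_P$ commutes cheaply with the blocks that belong to the other sets. Collecting the $f_P$ on the right leaves a word for a single layer.
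\end{proof}

For each $h\in H$ with $d(1,h)\le R$, fix a factorisation $h=\eta b$ as in Lemma~\ref{lem:normal}. Let $e(h)$ be a corresponding word, with $e(1)$ empty.

\begin{lemma}\label{lem:triangle}
Suppose that $1,h_1,h_2\in H$ are pairwise within distance $R$, and that $h_1,h_2$ have height at most $K$. Then
\[
\|e(h_1)\,e(h_1^{-1}h_2)=e(h_2)\|=\poly(K).
\]
\end{lemma}
\begin{proof}
Write $e(h_i)=\eta_ib_i$ and $e(h_1^{-1}h_2)=\eta_3b_3$. All these factors have size $\poly(K)$, and $d(\eta_1,\eta_2)=d(h_1,h_2)\le R$. Lemmas~\ref{lem:quotient} and~\ref{lem:pass} transform $b_1^{-1}\eta_1^{-1}\eta_2b_2$ into a word $\eta b$. Since $\eta b$ and $\eta_3b_3$ represent the same element, $L_\eta=L_{\eta_3}$. After refining both layers to a common partition by Lemma~\ref{lem:refine}, they have the same labels, and they cancel by Lemma~\ref{lem:regroup}. What remains is a relation between four elements of $B$. We have used boundedly many steps, each of polynomial area and each increasing sizes polynomially.
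\end{proof}

\section{Bounds on the Dehn function}\label{sec:bounds}

\subsection{The upper bound}\label{subsec:upper}
\begin{theorem}\label{thm:upper}
In both cases \textup{(I)} and \textup{(II)}, the group $H$ is finitely presented and $\delta_H\preceq2^n$.
\end{theorem}
\begin{proof}
Add the identities $s=e(s)$, for $s\in\mathcal S$, to the finitely many relators of Section~\ref{sec:relations}. Let $w=s_1\cdots s_n$ be a trivial word and put $g_t=s_1\cdots s_t$. By Lemma~\ref{lem:heights}, $\hgt(g_t)\le C^n$ for a constant $C$. Also $d(1,g_t)\le Dn$. Put $J=Dn+1$. Take the elements $g_t^{(j)}$ of Lemma~\ref{lem:contract}, using the constant sequence $1$ for $t=0$ and $t=n$.

Arrange them in a grid with $0\le t\le n$ and $0\le j\le J$. Direct the edges towards increasing $t$ and $j$, and label the edge from $g$ to $\tilde g$ by $e(g^{-1}\tilde g)$.
\begin{center}
\begin{tikzpicture}[scale=0.8]
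\fill[blue!20] (3,1) rectangle (4,2);
\draw[gray] (0,0) grid (8,3);
\draw[thick] (0,0) rectangle (8,3);
\draw (3,1) -- (4,2);
\fill (3,1) circle (2pt);
\node[below left] at (3,1) {$g_t^{(j)}$};
\node[above] at (4,3) {$e(s_1)\,e(s_2)\cdots e(s_n)$};
\node[below] at (4,0) {$1$};
\node[left] at (0,1.5) {$1$};
\node[right] at (8,1.5) {$1$};
\end{tikzpicture}
\end{center}
The map $\pi_j$ is $1$-Lipschitz and differs from $\pi_{j+1}$ by at most $1$. So the four corners of each square are pairwise within distance $4+D+1+4=R$, and in particular the labels are defined. All vertices have height $\poly(C^n)$. Cut each square along a diagonal and apply Lemma~\ref{lem:triangle} to both halves. The top row reads $e(s_1)\cdots e(s_n)$, and the other three sides carry the empty word. Therefore $w$ is a consequence of our relators, and
\[
\|w=1\|\le n+2nJ\cdot\poly(C^n)=2^{O(n)}.\qedhere
\]
\end{proof}

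\subsection{The lower bound}
Let $p$ be a prime. The stabiliser of $\infty$ in $\Gamma_p$ consists of the maps $x\mapsto p^kx+c$ with $k\in\Z$ and $c\in\Z[1/p]$, and is the group $\BS(1,p)$. For the group $G$, taking the germ at an endpoint is a retraction onto $\BS(1,2)$, so the lower bound is easy. The groups $G_0$ and $S$ have no such germs at a global fixed point. We use a point that moves instead.

\begin{lemma}\label{lem:BS}
Let $F\le H\le V_{\Gamma_p}$ with $H\not\le V$. There are $a,t\in H$, a power $\lambda>1$ of $p$, and $\tau\in\Gamma_1$ with the following properties. We have $tat^{-1}=a^\lambda$, both $a$ and $t$ fix the point $\xi_0=\tau(\infty^-)\in\Can$, and
\[
a'(\xi_0)=\tau A_1\tau^{-1},\qquad t'(\xi_0)=\tau\Delta\tau^{-1},\qquad\text{where }\Delta=\diag(\lambda,1).
\]
\end{lemma}
\begin{proof}
Some $h\in H$ agrees with a matrix $\gamma\notin\Gamma_1$ on a cone $U$. By Lemma~\ref{lem:smith}, $\gamma=\sigma'\Delta\sigma^{-1}$ with $\sigma,\sigma'\in\Gamma_1$ and $\sigma(0^\pm)\in U$.

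Order $\Pl$ linearly by cutting it at $\infty$. For $m\ge1$, let $\psi_m\colon\Pl\to\Pl$ be $A_0^{-m}$ on $[\infty^+,0^-]$ and $A_0^m$ on $[0^+,\infty^-]$. This is an order-preserving embedding with image $[(-1/m)^+,(1/m)^-]$. Since $\Delta A_0^{\lambda}\Delta^{-1}=A_0$, we have $\Delta\psi_{m\lambda}=\psi_m\Delta$. Put $\psi=\sigma\psi_{m\lambda}$ and $\tilde\psi=\sigma'\psi_m$. For large $m$, their images $I$ and $\tilde I$ are intervals of $\Can$ that avoid both endpoints, and $I\subseteq U$. Then
\[
h\psi=\sigma'\Delta\psi_{m\lambda}=\tilde\psi\Delta .
\]
The map $\psi\tilde\psi^{-1}\colon\tilde I\to I$ preserves the order and is locally in $\Gamma_1$, so it extends to some $f\in F$. The element $t=fh$ satisfies $t\psi=\psi\Delta$, and in particular preserves $I$. Let $a\in F$ be $\psi A_1\psi^{-1}$ on $I$ and the identity elsewhere. As $\Delta A_1\Delta^{-1}=A_1^\lambda$, we get $tat^{-1}=a^\lambda$. Finally take $\tau=\sigma A_0^{m\lambda}$, which is the local matrix of $\psi$ at $\infty^-$.
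\end{proof}

For $r\in\Q\cup\{\infty\}$, choose $\sigma_r\in\Gamma_1$ with $\sigma_r(\infty)=r$. Multiplying on the right by a power of $A_1$, we arrange that the point $u_r=\sigma_r^{-1}(i)$ of the upper half-plane has real part in $[0,1)$. For $M\in\Gamma_p$ put
\[
c(M,r)=\sigma_{Mr}^{-1}M\sigma_r\in\BS(1,p).
\]

\begin{lemma}\label{lem:cocycle}
For fixed $M$, the element $c(M,r)$ takes only finitely many values.
\end{lemma}
\begin{proof}
Represent $M$ by an integer matrix. Then $c(M,r)$ is the map $x\mapsto(\alpha x+\beta)/\varepsilon$, with integers $\alpha,\varepsilon>0$ and $\beta$, where $\alpha\varepsilon=\det M$. It remains to bound $\beta$. The hyperbolic distance from $c(M,r)u_r$ to $u_{Mr}$ equals the distance $\kappa$ from $Mi$ to $i$. Every point in the $\Gamma_1$-orbit of $i$ has imaginary part at most $1$. So the real parts of these two points differ by at most $\sinh\kappa$, and $|\beta|\le\alpha+\varepsilon(1+\sinh\kappa)$.
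\end{proof}

\begin{theorem}\label{thm:lower}
Let $p$ be a prime, and let $H$ be a finitely presented group with $F\le H\le V_{\Gamma_p}$. Then either $H\le V$, or $\delta_H\succeq2^n$.
\end{theorem}
\begin{proof}
Suppose that $H\not\le V$, and take $a,t,\lambda,\tau$ and $\xi_0=r_0^-$ from Lemma~\ref{lem:BS}. The relation $tat^{-1}=a^\lambda$ defines a homomorphism $\iota\colon\BS(1,\lambda)\to H$. Define
\[
q\colon H\to\BS(1,p),\qquad q(g)=c(g'(\xi_0),r_0).
\]
If $g\xi_0=r^-$, the chain rule gives $q(sg)=c(s'(r^-),r)\,q(g)$. As $s$ runs through a finite generating set, there are finitely many local matrices $s'(r^-)$. By Lemma~\ref{lem:cocycle}, $q$ is therefore Lipschitz for the right-invariant word metrics.

We have $\tau=\sigma_{r_0}A_1^k$ for some $k$, and the image of $\iota$ fixes $\xi_0$. So $q\iota$ is the homomorphism that sends the two generators to $A_1$ and $A_1^k\Delta A_1^{-k}$. It is an isomorphism onto a subgroup of finite index in $\BS(1,p)$, hence a quasi-isometry. Composing $q$ with a quasi-inverse of $q\iota$, we can apply Theorem~\ref{thm:retract}.
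\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $\Gamma$ have level $N\ge2$. The following groups are finitely presented and have at most exponential Dehn function:
\begin{enumerate}
\item[(a)] the groups $F_\Gamma^E$;
\item[(b)] every group $H$ with $[T_\Gamma,T_\Gamma]\le H\le T_\Gamma$;
\item[(c)] every group $H$ with $V\lneq H\le V_\Gamma$.
\end{enumerate}
If $N$ is a prime, all of them have exactly exponential Dehn function. In particular, the Lodha--Moore groups $G_0$ and $G$ and Lodha's simple group $S$ have exponential Dehn function.
\end{theorem}
\begin{proof}
For (a) and (b), the upper bound is Theorem~\ref{thm:upper}. For (c), Lemma~\ref{lem:overgroups} gives a subgroup of finite index to which that theorem applies.

All the groups contain $F$. None lies in $V$: for $\ell\ne o$, the groups in (a) contain $z_{10,\ell}$, and those in (b) contain the commutator $z_{10,\ell}z_{110,\ell}^{-1}$. So Theorem~\ref{thm:lower} gives the lower bound when $N$ is prime. The last sentence follows from Corollary~\ref{cor:identify}.
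\end{proof}

\begin{remark}
If $N$ has two distinct prime factors, the stabiliser of $\infty$ in $\Gamma_N$ is no longer a Baumslag--Solitar group, and the proof of Theorem~\ref{thm:lower} does not apply. We do not know whether $V_{\Gamma_6}$ has polynomial or exponential Dehn function.
\end{remark}

\appendix
\section{Technical lemmas}\label{app}

\begin{lemma}\label{lem:dickson}
Let $\varphi$ be a homomorphism from the monoid $\mathbb N^k$ to an abelian group. There is a finite subset of $\varphi^{-1}(0)$ such that every element of $\varphi^{-1}(0)$ is a sum of elements of this subset.
\end{lemma}
\begin{proof}
By Dickson's lemma, $\varphi^{-1}(0)\setminus\{0\}$ has finitely many minimal elements for the coordinatewise order. Subtract these repeatedly.
\end{proof}

\begin{lemma}\label{lem:transport}
For each $k$ there is a finite set of $k$-tuples of disjoint cones with the following property. Every $k$-tuple of disjoint cones, given by words of length at most $m\geq1$, is the rigid image of one of them under an element of $F$ of size $O(m)$.
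\end{lemma}
\begin{proof}
Record the order in which the cones occur, and which of the $k+1$ complementary intervals are empty. Choose one tuple for each record that occurs. Each nonempty complementary interval is a union of $O(m)$ cones. Subdivide until corresponding intervals of the two tuples consist of equally many cones, and map these to each other in order.
\end{proof}

A subgroup of finite index in $\Gamma_1$ has the whole circle as its limit set, so all its orbits in $\Pl$ are dense. This applies to $\Gamma_1\cap\gamma^{-1}\Gamma_1\gamma$ for every $\gamma\in\PGL_2^+(\Q)$.

\begin{lemma}\label{lem:smith}
Let $\gamma$ be a primitive integer matrix of determinant $\lambda>0$, and let $U\subseteq\Pl$ be open and nonempty. Then $\gamma=\sigma'\Delta\sigma^{-1}$, with $\Delta=\diag(\lambda,1)$, $\sigma,\sigma'\in\Gamma_1$ and $\sigma(0^\pm)\in U$.
\end{lemma}
\begin{proof}
The Smith normal form gives such a factorisation without the last condition. We may replace $(\sigma,\sigma')$ by $(\sigma\kappa,\sigma'\Delta\kappa\Delta^{-1})$ for any $\kappa\in\Gamma_1\cap\Delta^{-1}\Gamma_1\Delta$, and the points $\kappa(0)$ are dense.
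\end{proof}

Call a homeomorphism \textbf{small} if it is the identity on some nonempty open set.

\begin{lemma}\label{lem:commutator}
Let $B$ be $T$ or $V$, and let $B_\Gamma$ be $T_\Gamma$ or $V_\Gamma$ accordingly. Suppose that $B_\Gamma$ is generated by $B$ and the copies $z_s$, on proper cones, of the elements $z$ of some set $Z\subseteq F_\Gamma$. Let $K$ be generated by $B$ and the elements $z_sz_t^{-1}$, where $z\in Z$ and $[s],[t]$ are disjoint and do not cover $\Can$. Then $K$ contains $[B_\Gamma,B_\Gamma]$.
\end{lemma}
\begin{proof}
The simple group $B$ is generated by its small elements, so $K$ has a generating set of small elements. Let $k$ be one of these and let $[s]$ be proper. Choose a cone $[u]$ that $k$ fixes pointwise, such that $[s]\cup[u]\ne\Can$. Using a third cone disjoint from both, we see that $z_s^{\pm1}z_u^{\mp1}\in K$. Conjugation by this element has the same effect on $k$ as conjugation by $z_s^{\pm1}$. Hence $K$ is normal. In the quotient, the image of $z_s$ does not depend on $s$. Any two generators can thus be represented on disjoint cones, so the quotient is abelian.
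\end{proof}

\begin{lemma}\label{lem:overgroups}
Let $V\lneq H\le V_{\Gamma_N}$, with $N$ chosen minimal. There is a group $\Gamma$ of level $N$ such that $H\cap V_\Gamma$ has finite index in $H$ and contains $[V_\Gamma,V_\Gamma]$.
\end{lemma}
\begin{proof}
Identify $\Can$ with $\Pl$ by a homeomorphism that is locally in $\Gamma_1$, and let all groups act on $\Pl$. This multiplies local matrices by elements of $\Gamma_1$ on both sides. Let $\Gamma$ be the set of local matrices of small elements of $H$.

\emph{Step 1: $\Gamma$ is a group, and every germ of an element of $\Gamma$ is the germ of a small element of $H$.}
Every germ of an element of $\Gamma_1$ is the germ of a small element of $V$. Germs of small elements are also closed under composition. Indeed, let $h_1,h_2$ be small and let $\xi$ be a point. Choose disjoint cones $W_1,W_2$, fixed pointwise by $h_1,h_2$ respectively, that avoid $h_1\xi$ and $h_2h_1\xi$. Let $v\in V$ swap them. Then $vh_2vh_1$ fixes $W_1$ pointwise and has the same germ at $\xi$ as $h_2h_1$.

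Now let $\gamma$ be the local matrix of a small element on an open set $U$, and let $\xi$ be any point. Choose $\kappa\in\Gamma_1\cap\gamma^{-1}\Gamma_1\gamma$ with $\kappa\xi\in U$. The factorisation $\gamma=(\gamma\kappa^{-1}\gamma^{-1})\cdot\gamma\cdot\kappa$ exhibits the germ of $\gamma$ at $\xi$ as a composite of three germs of small elements. The claim follows.

\emph{Step 2: $\Gamma$ has level $N$.}
Let $h\in H$ have a local matrix whose primitive representative has determinant $\lambda$. By Lemma~\ref{lem:smith}, it has the form $\sigma'\Delta\sigma^{-1}$ and occurs at $\xi=\sigma(0^+)$. Take a small $v\in V$ with $v'(\xi)=\sigma A_0\sigma^{-1}$. The small element $hvh^{-1}$ shows that $\Delta A_0\Delta^{-1}\in\Gamma$. The primitive representative of this matrix has determinant $\lambda^2$, so $\diag(\lambda^2,1)\in\Gamma$ by the Smith normal form.

Since $N$ is minimal, we obtain $\diag(\mu,1)\in\Gamma$ for some $\mu$ divisible by $N$. Conjugating powers of $A_0$ and $A_1$ by powers of this matrix gives all elementary matrices over $\Z[1/N]$. These generate $\SL_2(\Z[1/N])$, because the ring is Euclidean. In particular, $\Gamma$ is normal in $\Gamma_N$ with finite abelian quotient.

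\emph{Step 3: the index is finite.}
Let $h\in H$, $\sigma\in\Gamma_1$ and $\xi\in\Pl$. Conjugating by $h$ a small element of $V$ with local matrix $\sigma$ at $\xi$ gives $h'(\sigma\xi)\,\sigma\,h'(\xi)^{-1}\in\Gamma$. So the class of $h'$ in $\Gamma_N/\Gamma$ is constant on a dense set, and hence constant. This defines a homomorphism $H\to\Gamma_N/\Gamma$ with kernel $H\cap V_\Gamma$.

\emph{Step 4: $H$ contains $[V_\Gamma,V_\Gamma]$.}
By Corollary~\ref{cor:generators} and Lemma~\ref{lem:commutator}, it suffices to show that $z_{s,\ell}z_{t,\ell}^{-1}\in H$ for disjoint proper cones $[s],[t]$. This element equals $(z_{s,\ell}\,v\,z_{s,\ell}^{-1})\,v$, where $v\in V$ swaps the two cones. The first factor exchanges $[t]$ with $[s]$ through a map $k\colon[t]\to[s]$ that is locally in $\Gamma$.

By Step 1 and compactness, $[t]$ is a finite disjoint union of cones $U$ with the following property: $k$ agrees on $U$ with some $h\in H$ that fixes pointwise a cone $W$ disjoint from $U\cup kU$. Let $v_U\in V$ swap $U$ and $W$. Then $v_U(hv_Uh^{-1})v_U\in H$ exchanges $U$ and $kU$ through $k$, and fixes everything else. The product of these elements over all $U$ is $z_{s,\ell}\,v\,z_{s,\ell}^{-1}$.
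\end{proof}

\end{document}
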